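\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\cross}{cr}
\newcommand{\Id}{\mathrm{Id}}

\title{Can Anosov Representations be Recognized?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, in every sufficiently large dimension $d$, no algorithm decides whether a representation of a given closed hyperbolic surface group in $\SL(d,\Z)$ is Anosov. The same holds for every non-elementary cubulated hyperbolic group, and for reducible representations. For a suitable free group it holds even for direct sums of two rational representations which are known to be Anosov. The main tool is a polynomial map which converts integral representations of a free group into integral representations of the given group, and which preserves both the projective Anosov condition and its failure.
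\end{abstract}

\maketitle

\section{Introduction}

A finitely generated subgroup of $\SL(2,\R)$ with algebraic entries can be tested for discreteness, and when it is discrete a fundamental domain can be computed \cite{GM91,Mar24}. In particular, convex cocompact Fuchsian groups can be recognized by a finite procedure. In higher rank, their part is played by the Anosov representations of Labourie \cite{Lab06} and Guichard--Wienhard \cite{GW12}. Here half of the recognition problem has been solved. Kapovich--Leeb--Porti \cite{KLP14} gave an algorithm which halts when its input is Anosov, and Riestenberg \cite{Rie24} has made it practical. On any other input, this algorithm runs forever.

Lahn \cite{Lah24} took up the recognition problem for reducible representations. He characterized the block diagonal Anosov representations by eigenvalue gaps within and between the blocks. He also showed that, for a representation $\zeta$ preserving a direct sum decomposition $\mathscr U$, the normalized rescalings of the blocks which produce a $P_\theta$-Anosov representation form a bounded convex open set $A^{\mathscr U}_\theta(\zeta)$. His conditions involve infinitely many group elements, and he closes by asking, for Anosov $\zeta$, whether finitely many are enough. This article concerns the question behind that one: can any finite procedure tell which representations of a given hyperbolic group are Anosov? We show that none can, for a class of groups which includes all closed hyperbolic surface groups.

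A group is \emph{cubulated} if it acts properly and cocompactly on a CAT(0) cube complex. Free groups, fundamental groups of closed hyperbolic surfaces and $3$-manifolds, hyperbolic Coxeter groups, and finitely presented $C'(1/6)$ groups are all cubulated and hyperbolic. A representation is handed to an algorithm as the list of images of a fixed finite generating set.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a non-elementary cubulated hyperbolic group. For every sufficiently large $d$, no algorithm decides whether a representation $\Gamma\to\SL(d,\Z)$ is Anosov.

More precisely, no algorithm halts on all such representations, accepts all those which are $P_1$-Anosov, and rejects all those which have infinite kernel.
\end{theorem}

Both the group and the dimension are fixed in this statement. Some hypothesis on $\Gamma$ is needed. A cocompact lattice in $\mathrm{Sp}(n,1)$ with $n\ge2$ has, by superrigidity, only finitely many characters in each dimension, and so a finite table decides which of its $d$-dimensional representations are Anosov.

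We first treat one free group, in dimension $10$. The passage to an arbitrary $\Gamma$ is made by the following theorem, which says that recognizing Anosov representations of $\Gamma$ is at least as hard as recognizing those of any free group $F_r$.

\begin{theorem}\label{thm:transfer}
Let $\Gamma$ be a non-elementary cubulated hyperbolic group, and let $r,n\ge2$. There are an integer $d$ and a map
\[
\hom(F_r,\SL(n,\Z))\to\hom(\Gamma,\SL(d,\Z)),\qquad \rho\mapsto\widehat\rho,
\]
given by integer polynomials in the matrix entries, with the following properties:
\begin{enumerate}
\item $\widehat\rho$ is $P_1$-Anosov if and only if $\rho$ is $P_1$-Anosov.
\item If $\rho$ is not faithful, then $\widehat\rho$ has infinite kernel.
\end{enumerate}
\end{theorem}

The problem remains undecidable under several natural restrictions.

\begin{corollary}\label{cor:variants}
Let $\Gamma$ be a non-elementary cubulated hyperbolic group, and let $k\ge1$. The following hold for every sufficiently large $d$.
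\begin{enumerate}
\item No algorithm decides whether a representation $\Gamma\to\SL(d,\Z)$ is $P_k$-Anosov, even when it is promised to be a quasi-isometric embedding in $\SL(d,\R)$.
\item Let $\mathscr U=(\R^{d-1},\R)$. Given a representation $\zeta\colon\Gamma\to\SL(d,\Z)$ which is block diagonal relative to $\mathscr U$, no algorithm decides whether $\zeta$ is Anosov, and none decides whether $A^{\mathscr U}_{\{1\}}(\zeta)$ is empty.
\item There is no computable function $L\colon\hom(\Gamma,\SL(d,\Z))\to\Z_{>0}$ such that the singular values of every $P_1$-Anosov representation $\rho$ satisfy
\[
\frac{\sigma_2(\rho(\gamma))}{\sigma_1(\rho(\gamma))}\le L(\rho)\,e^{-|\gamma|/L(\rho)}\qquad\text{for all }\gamma\in\Gamma.
\]
\end{enumerate}
\end{corollary}

With the help of Lahn's characterization, we also show that knowing the blocks to be Anosov does not help.

\begin{theorem}\label{thm:sums}
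There are integers $r$ and $d$ for which no algorithm decides, given two Anosov representations $\eta_1\colon F_r\to\SL(d,\Q)$ and $\eta_2\colon F_r\to\SL(4,\Q)$, whether $\eta_1\oplus\eta_2$ is Anosov.
\end{theorem}

Several nearby problems are known to be undecidable. Kapovich \cite{Kap16} proved this for discreteness in $\mathrm{PSL}(2,\mathbb C)$, in the Blum--Shub--Smale model of computation with real numbers. Our results are in the Turing model. In that model, undecidability was recently established for the Post Correspondence Problem in free groups by Carvalho \cite{Car26}, for torsion-freeness of integral matrix groups by Dong--Rauzy \cite{DR26}, and for free generation by integral matrices in \cite{Und26}. If the abstract group may vary with the input, then the Rips construction \cite{Rip82,BMS94} and the main theorem of Douba--Fl\'echelles--Weisman--Zhu \cite{DFWZ23} already show that one cannot decide which finitely generated subgroups of a certain Anosov group are Anosov. That source of examples is not available for a fixed one-ended $\Gamma$, because a hyperbolic group contains only finitely many conjugacy classes of subgroups isomorphic to $\Gamma$ \cite{Del95}. We know of no earlier result like Theorem~\ref{thm:main} for a one-ended group.

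Both steps of the proof rest on Theorem~\ref{thm:criterion}, a criterion for singular value gaps in a group generated by an Anosov group $H$ and an $H$-invariant family of reflections. Such reflection representations go back to Tits and Vinberg \cite{Vin71}. For trivial $H$, their Anosov properties were established by Danciger--Gu\'eritaud--Kassel \cite{DGK18} and in \cite{DFWZ23}, which is the closest predecessor of our criterion. Our proof is different. We split each reflection into a projection and an operator of rank one, and bound the second singular value by a coupling argument in the style of Doeblin. What matters for undecidability is that the reflections can be written down without knowing any Anosov constants. In Section~\ref{sec:free} we encode a computation in the question of whether a mirror touches the limit set of $H$, much as Dube \cite{Dub93} encoded correspondence problems in the intersection of a fractal with a line. In Section~\ref{sec:cubulated} we prove Theorem~\ref{thm:transfer} using the reflection trick of Scott \cite{Sco78} and Haglund \cite{Hag08}, and deduce the other results.

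\section{Background, Conventions, and Preliminary Lemmas}

\subsection{Singular Values and Anosov Representations}

For an automorphism $M$ of a Euclidean space of dimension $d\ge2$, we write $\sigma_1(M)\ge\dots\ge\sigma_d(M)$ for the singular values and $\lambda_1(M)\ge\dots\ge\lambda_d(M)$ for the moduli of the eigenvalues. The operator norm is $\|M\|=\sigma_1(M)$, the Frobenius norm is $\|M\|_F$, and we put
\[
\kappa(M)=\frac{\sigma_2(M)}{\sigma_1(M)}=\frac{\|{\wedge^2}M\|}{\|M\|^2}.
\]
Word length in a finitely generated group is denoted by $|\cdot|$.

\begin{definition}[Anosov representation, \cite{KLP18,BPS19}]
A representation $\rho\colon\Gamma\to\GL(d,\R)$ of a finitely generated group is \emph{$P_k$-Anosov}, where $1\le k<d$, if there are $C,c>0$ such that
\[
\frac{\sigma_{k+1}(\rho(\gamma))}{\sigma_k(\rho(\gamma))}\le Ce^{-c|\gamma|}\qquad\text{for all }\gamma\in\Gamma.
\]
It is \emph{Anosov} if it is $P_k$-Anosov for some $k$.
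\end{definition}

The condition is independent of the norm and the generating set. It passes to undistorted subgroups, and it can be tested on a subgroup of finite index. A $P_k$-Anosov representation is also $P_{d-k}$-Anosov, has finite kernel, and satisfies $\lambda_k>\lambda_{k+1}$ on elements of infinite order.

\begin{thm}[{Lahn \cite[Theorem~1]{Lah24}}]\label{thm:Lahn}
Let $\eta=\bigoplus_j\eta_j$ be a $P_k$-Anosov representation of a non-elementary hyperbolic group. There are integers $q_j$ such that, for every $\gamma$ of infinite order, exactly $q_j$ of the $k$ eigenvalues of $\eta(\gamma)$ of largest modulus come from the block $\eta_j(\gamma)$.
\end{thm}

\begin{lemma}\label{lem:operations}
Let $\rho$ and $\rho'$ be representations of a finitely generated group in $\GL(n,\Z)$ and $\GL(n',\Z)$, where $n,n'\ge2$.
\begin{enumerate}
\item If $\rho$ is $P_1$-Anosov, then $\|\rho(\gamma)\|$ grows at least exponentially in $|\gamma|$.
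\item If $\varepsilon$ is a representation by orthogonal matrices, then $\rho^{\oplus k}\oplus\varepsilon$ is $P_k$-Anosov if and only if $\rho$ is $P_1$-Anosov.
\item $\rho\otimes\rho'$ is $P_1$-Anosov if and only if both $\rho$ and $\rho'$ are.
\end{enumerate}
\end{lemma}

\begin{proof}
The singular values of $M\in\GL(n,\Z)$ have product $1$, so $\|M\|\ge1$ and $\|M\|^{-n}\le\kappa(M)$. This gives (1). In (2), the relevant ratio of singular values is the larger of $\kappa(\rho(\gamma))$ and $\|\rho(\gamma)\|^{-1}$. For (3), use $\kappa(M\otimes M')=\max(\kappa(M),\kappa(M'))$.
\end{proof}

Let $\Gamma'$ be a normal subgroup of finite index in $\Gamma$, with coset representatives $g_1,\dots,g_e$, and let $\rho\colon\Gamma'\to\GL(n,\Z)$ be a representation. For $\gamma\in\Gamma$ write $\gamma g_l=g_{l'}\gamma_l$ with $\gamma_l\in\Gamma'$. Let $\gamma$ act on $(\Z^n)^{\otimes e}$ by applying $\rho(\gamma_l)$ to the $l$th factor and moving it to position $l'$. This is the tensor induction of $\rho$. Adding its determinant as a one-dimensional summand gives a representation $\rho^\Gamma\colon\Gamma\to\SL(n^e+1,\Z)$.

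\begin{lemma}\label{lem:induction}
Suppose that $\Gamma$ is hyperbolic and $\Gamma'$ is torsion-free. Then $\rho^\Gamma$ is $P_1$-Anosov if and only if $\rho$ is. If $\rho$ is not faithful, then $\rho^\Gamma$ has infinite kernel.
\end{lemma}

\begin{proof}
On $\Gamma'$, the tensor induction is $\gamma\mapsto\bigotimes_l\rho(g_l^{-1}\gamma g_l)$. The first claim thus follows from Lemma~\ref{lem:operations}. Two non-trivial normal subgroups of $\Gamma'$ intersect non-trivially, since otherwise they would commute and $\Gamma'$ would contain $\Z^2$. Hence if $\ker\rho\ne1$, then $\bigcap_l g_l(\ker\rho)g_l^{-1}$ is an infinite subgroup of $\ker\rho^\Gamma$.
\end{proof}

\subsection{Right-Angled Coxeter Groups and Convex Subgroups}\label{sec:coxeter}

A simplicial graph with vertex set $I$, possibly infinite, defines a right-angled Coxeter group $W$. It is generated by involutions $s_\alpha$ for $\alpha\in I$, with $s_\alpha$ and $s_\beta$ commuting when $\alpha$ and $\beta$ are adjacent. We call two vertices \emph{opposed} if they are distinct and not adjacent. A word $s_{\alpha_1}\cdots s_{\alpha_n}$ is reduced exactly when any two equal letters are separated by a letter opposed to them, and reduced words for the same element differ by commutations. See \cite{Dav08}.

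The positions of a reduced word are partially ordered: $i\prec j$ if there are positions $i=i_0<i_1<\dots<i_p=j$, with $p\ge1$, such that $\alpha_{i_l}$ is opposed to $\alpha_{i_{l+1}}$ for each $l$. Incomparable positions carry adjacent letters. The number of pairs of incomparable positions depends only on the element $g\in W$ represented, and we denote it by $\cross(g)$.

Now let $W_0$ be a right-angled Coxeter group with finite generating set $S$. Its Cayley graph is the $1$-skeleton of a CAT(0) cube complex. For $s\in S$, let $W_{\lk(s)}$ be the subgroup generated by the neighbors of $s$. The \emph{wall} of the reflection $xsx^{-1}$ is the set of edges $\{xu,xus\}$ with $u\in W_{\lk(s)}$, and its \emph{carrier} is the set of their endpoints. Each wall separates the graph into two sides. Two distinct walls \emph{cross} if their reflections commute. In that case their carriers meet and their labels $s$ differ.

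A subset of $W_0$ is \emph{convex} if it contains all geodesics between its points. Carriers and cosets of $W_{\lk(s)}$ are convex, as is the interval $[x,y]$ formed by all geodesics from $x$ to $y$. Three convex sets which meet pairwise have a common point; this is the Helly property. A subgroup of $W_0$ is \emph{convex cocompact} if it acts with finitely many orbits on a non-empty convex set.

\begin{thm}[Agol \cite{Ago13}, Haglund--Wise \cite{HW08}]\label{thm:special}
Every cubulated hyperbolic group has a torsion-free subgroup of finite index which is isomorphic to a convex cocompact subgroup of a finitely generated right-angled Coxeter group.
\end{thm}

\begin{thm}[Scott \cite{Sco78}, Haglund \cite{Hag08}]\label{thm:Scott}
Let $W_0$ be a finitely generated right-angled Coxeter group.
\begin{enumerate}
\item If $H$ is a quasiconvex subgroup of a hyperbolic convex cocompact subgroup of $W_0$, then $H$ acts with finitely many orbits on its convex hull in $W_0$.
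\item Let $Y\subseteq W_0$ be non-empty and convex, and let $I$ be the set of walls containing an edge with exactly one endpoint in $Y$. The reflections in these walls generate the right-angled Coxeter group $W$ of the graph on $I$ in which adjacency means crossing. Moreover, $W_0$ is the disjoint union of the sets $gY$ for $g\in W$.
\end{enumerate}
\end{thm}

We also need the following standard general position statement.

\begin{lemma}\label{lem:generic}
Let $K_1,\dots,K_m$ be quasiconvex subgroups of infinite index in a non-elementary hyperbolic group $\Gamma_1$. For each $r\ge2$, some quasiconvex free subgroup $H\le\Gamma_1$ of rank $r$ meets every conjugate of every $K_i$ trivially.
\end{lemma}

\begin{proof}
Among the pairs of distinct points of $\partial\Gamma_1$, let $\mathcal F$ be the invariant set of pairs contained in the limit set of a single coset $\gamma K_i$. A geodesic joining such a pair stays uniformly close to the coset, and only finitely many cosets meet a given ball. The limit set of each coset is closed and nowhere dense. Hence $\mathcal F$ is closed and nowhere dense.

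Pairs of fixed points of infinite order elements are dense. We may therefore choose $x_1,\dots,x_r$ whose $2r$ fixed points $x_i^\pm$ have pairwise disjoint closed neighborhoods $U_i^\pm$, with $U_i^-\times U_i^+$ disjoint from $\mathcal F$. After passing to high powers, the $x_i$ freely generate a quasiconvex subgroup, and $x_i^{\pm1}$ maps the complement of $U_i^\mp$ into $U_i^\pm$.

Put $H=\langle x_1^2,\dots,x_r^2\rangle$. Every non-trivial element of $H$ is conjugate to a reduced word in the $x_i$ which begins and ends with the same letter $x_i^{\pm1}$. Such a word has one fixed point in $U_i^+$ and the other in $U_i^-$. Its pair of fixed points is not in $\mathcal F$, so it lies in no conjugate of any $K_j$.
\end{proof}

\subsection{Counter Machines}

Fix disjoint recursively enumerable sets $\mathsf A,\mathsf K\subseteq\N$ which are \emph{recursively inseparable}: no decidable set contains $\mathsf A$ and misses $\mathsf K$. For example, take the codes of the programs which halt with output $0$ and with output $1$. Inputs in $\mathsf A$ will lead to Anosov representations, and inputs in $\mathsf K$ to representations with a kernel.

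The next lemma combines Conway's arithmetic encoding of counter machines \cite{Con72} with the method of Lange--McKenzie--Tapp \cite{LMT00} for making a computation reversible.

\begin{lemma}\label{lem:machine}
There are a finite set $\Omega$ of positive rationals, an element $\omega_0\in\Omega$, an integer $m\ge1$, and an injective partial map $T$ from $\Z_{>0}\times\Omega$ to itself with the following properties:
\begin{enumerate}
\item For each $\omega\in\Omega$ and each residue class $c$ modulo $m$, either $T(n,\omega)$ is undefined for all positive $n\in c$, or there is $\omega'\in\Omega$ with $T(n,\omega)=(\omega n,\omega')$ for all positive $n\in c$.
\item If $N\in\mathsf K$, then $(3\cdot2^N,\omega_0)$ is a periodic point of $T$.
\item If $N\in\mathsf A$, then each of $T$ and $T^{-1}$ can be applied to $(3\cdot2^N,\omega_0)$ only finitely many times.
\end{enumerate}
\end{lemma}

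\begin{proof}
By \cite{Min67}, there is a counter machine which, started with $N$ in its first counter and $0$ in the others, halts in a state $q_{\mathsf A}$ if $N\in\mathsf A$ and in a different state $q_{\mathsf K}$ if $N\in\mathsf K$. We may assume that its first instruction increments an otherwise unused counter.

Assign distinct primes to the counters and states, with $2$ for the first counter and $3$ for the initial state. Encode a configuration by the prime of its state, multiplied by the primes of the counters raised to their values. One step multiplies the code $n$ by a rational number which depends only on which of these primes divide $n$. Multiply all of these finitely many rationals by one further large prime, so that they exceed $1$. We obtain a partial map $\Phi$ on $\Z_{>0}$, defined on the integers divisible by exactly one state prime, that of a non-halting state. It satisfies $\Phi(n)>n$, and both its domain and the ratio $\Phi(n)/n$ are periodic in $n$. Call $n$ \emph{blocked} if $\Phi(n)$ is undefined and the prime of $q_{\mathsf A}$ divides $n$.

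The edges $\{n,\Phi(n)\}$ form a forest on $\Z_{>0}$. If the orbit of $n$ stops at $n_*$, then the component of $n$ lies in $\{1,\dots,n_*\}$, and $n_*$ is its only vertex at which $\Phi$ is undefined. So for $N\in\mathsf A\cup\mathsf K$ the component of $3\cdot2^N$ is a finite tree, and it contains a blocked vertex exactly when $N\in\mathsf A$.

Let $\Omega$ consist of the ratios $\Phi(n)/n$ and their inverses, and give it a cyclic order. Let $\omega_0$ be the ratio for the first instruction. Identify the oriented edge from $n$ to $\omega n$ with the pair $(n,\omega)$. Send it to $(\omega n,\omega')$, where $\omega'$ is the first element after $\omega^{-1}$ in the cyclic order for which this pair is an oriented edge. This permutation of the oriented edges is the walk around a plane forest, so the oriented edges of a finite component form a single cycle. Let $T$ be its restriction to the oriented edges which do not end at a blocked vertex. Then (2) and (3) hold. All conditions used to define $T$ are congruence conditions on $n$, which gives (1).
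\end{proof}

\section{The Anosov Condition for Extensions by Reflections}\label{sec:criterion}

Throughout this section, a finitely generated group $H$ acts on a locally finite simplicial graph, freely and with finitely many orbits on the vertex set $I$. Let $W$ be the right-angled Coxeter group of the graph, and put $\Pi=W\rtimes H$. Choose a set $I_0$ of orbit representatives, and define $h_\alpha\in H$ by $h_\alpha^{-1}\alpha\in I_0$. The graph has bounded valence, and
\begin{equation}\label{eq:finite}
\{h_\alpha^{-1}h_\beta:\alpha\text{ and }\beta\text{ are equal or adjacent}\}\text{ is finite.}
\end{equation}
We generate $\Pi$ by a finite generating set of $H$ and the $s_\alpha$ with $\alpha\in I_0$. For $\gamma=gh$ with $g\in W$ and $h\in H$, we put $\cross(\gamma)=\cross(g)$.

\begin{definition}[Reflection system]
A \emph{reflection system} consists of a linear action of $H$ on a Euclidean space $V$, and $H$-equivariant families of vectors $v_\alpha\in V$ and covectors $w_\alpha\in V^*$ indexed by $I$, such that $w_\alpha(v_\alpha)=2$ for all $\alpha$, and $w_\alpha(v_\beta)=0$ for adjacent $\alpha,\beta$.

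The system is \emph{positive} if there are $c>0$, $x_0\in V$, and $\phi_0\in V^*$ such that the following hold, where norms of elements of $H$ are operator norms on $V$:
\begin{enumerate}
\item[(i)] For opposed $\alpha,\beta$, the number $A_{\alpha\beta}=-w_\alpha(v_\beta)$ is at least $\max(4,c\|h_\alpha^{-1}h_\beta\|)$.
\item[(ii)] For all $\alpha\in I$ and $h\in H$,
\[
-w_\alpha(x_0)\ge c\|h_\alpha^{-1}\|,\qquad \phi_0(v_\alpha)\ge c\|h_\alpha\|,\qquad \phi_0(hx_0)\ge c\|h\|.
\]
\end{enumerate}
\end{definition}

We write $v\otimes w$ for the operator $x\mapsto w(x)v$. In any reflection system, the assignment $s_\alpha\mapsto R_\alpha=\Id-v_\alpha\otimes w_\alpha$ extends the action of $H$ to a representation of $\Pi$. We use the same symbol for an element of $\Pi$ and its image.

\begin{thm}\label{thm:criterion}
Consider a positive reflection system in which the action of $H$ on $V$ is $P_1$-Anosov. For every $B\ge0$ there are $C_B,c_B>0$ such that
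\[
\kappa(\gamma)\le C_Be^{-c_B|\gamma|}\qquad\text{for all }\gamma\in\Pi\text{ with }\cross(\gamma)\le B|\gamma|.
\]
\end{thm}

The constant $c$ in the definition may be arbitrarily small. The only numerical requirement is the lower bound $4$ in (i), which in our applications will follow from integrality.

\subsection{Positivity of Monomials}

Fix a positive reflection system and an element $\gamma=s_{\alpha_1}\cdots s_{\alpha_n}h$, where the word is reduced and $h\in H$. The letter $C$ denotes constants greater than $1$ which are independent of $\gamma$ and may change from line to line. We abbreviate $v_{\alpha_i},w_{\alpha_i},h_{\alpha_i},R_{\alpha_i}$ to $v_i,w_i,h_i,R_i$, and split each reflection as
\[
R_i=P_i+Q_i,\qquad P_i=\Id-\tfrac12v_i\otimes w_i,\qquad Q_i=-\tfrac12v_i\otimes w_i.
\]
A \emph{monomial} is a product $M=M_1\cdots M_nh$ with each $M_i\in\{R_i,P_i,Q_i\}$. If $\alpha_i$ and $\alpha_j$ are adjacent, then $M_i$ and $M_j$ commute, $w_jR_i=w_j$, and $R_iv_j=v_j$.

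Given a monomial and a vector $x$, put $y_{n+1}=x$ and
\[
y_i=M_iy_{i+1},\qquad \mu_i=-w_i(y_{i+1}).
\]
We keep track of expressions
\[
y_i=t(i)\,x+\sum_{\beta\in I}m_\beta(i)\,v_\beta,
\]
starting from $t(n+1)=1$ and $m_\beta(n+1)=0$. Applying $R_i$ adds $\mu_i$ to the coefficient $m_{\alpha_i}$, and applying $P_i$ adds $\mu_i/2$ to it. Applying $Q_i$ sets this coefficient to $\mu_i/2$ and sets all the others, including $t$, to zero. Finally, let
\[
S_\alpha(i)=\sum_{\beta\text{ opposed to }\alpha}A_{\alpha\beta}\,m_\beta(i).
\]

\begin{lemma}\label{lem:positive}
If $w_\alpha(x)\le0$ for all $\alpha\in I$, then all the coefficients $t(i)$ and $m_\beta(i)$ are non-negative, and
\begin{equation}\label{eq:mu}
\mu_i\ge-t(i+1)\,w_i(x)+\tfrac12S_{\alpha_i}(i+1).
\end{equation}
\end{lemma}

\begin{proof}
We show by descending induction that the coefficients of $y_i$ are non-negative and that
\begin{equation}\label{eq:cone}
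S_\alpha(i)\ge4m_\alpha(i)\quad\text{whenever }s_\alpha s_{\alpha_i}\cdots s_{\alpha_n}\text{ is reduced.}
\end{equation}
This is clear for $i=n+1$. Assume it for $i+1$. We have
\[
\mu_i=-t(i+1)\,w_i(x)+S_{\alpha_i}(i+1)-2m_{\alpha_i}(i+1).
\]
The inductive hypothesis applies to $\alpha=\alpha_i$ and gives \eqref{eq:mu}. In particular $\mu_i\ge0$, so the coefficients of $y_i$ are non-negative.

Now let $s_\alpha s_{\alpha_i}\cdots s_{\alpha_n}$ be reduced, so that $\alpha\ne\alpha_i$. If $M_i=Q_i$, then $m_\alpha(i)=0$ and there is nothing to prove. Otherwise $m_\alpha(i)=m_\alpha(i+1)$ and $S_\alpha(i)\ge S_\alpha(i+1)$. If $\alpha$ is adjacent to $\alpha_i$, then $s_\alpha s_{\alpha_{i+1}}\cdots s_{\alpha_n}$ is reduced, and \eqref{eq:cone} follows from the inductive hypothesis. If $\alpha$ is opposed to $\alpha_i$, then
\[
S_\alpha(i)\ge4m_{\alpha_i}(i)\ge2\mu_i\ge S_{\alpha_i}(i+1)\ge4m_\alpha(i+1)=4m_\alpha(i).\qedhere
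\]
\end{proof}

Define the \emph{weight} of a monomial to be $Z(M)=\phi_0(Mx_0)$.

\begin{lemma}\label{lem:norm}
Every monomial satisfies $C^{-1}\|M\|\le Z(M)\le C\|M\|$.
\end{lemma}

\begin{proof}
The upper bound is clear. By equivariance, $\|v_\alpha\|\le C\|h_\alpha\|$ and $\|w_\alpha\|\le C\|h_\alpha^{-1}\|$. Hence there is $\epsilon>0$ such that the left sides in (ii) all remain non-negative when $x_0,\phi_0$ are replaced by any $x',\phi'$ within distance $\epsilon$. Lemma~\ref{lem:positive}, applied with $x=hx'$, then gives $\phi'(Mx')\ge0$. So if $y\in V$ and $\psi\in V^*$ have norm at most $\epsilon$, then
\[
0\le\tfrac12(\phi_0+\psi)\bigl(M(x_0-y)\bigr)+\tfrac12(\phi_0-\psi)\bigl(M(x_0+y)\bigr)=Z(M)-\psi(My).
\]
Thus $\epsilon^2\|M\|\le Z(M)$.
\end{proof}

The next lemma says that, at a position which is comparable with nearly all others, the rank one term carries a definite share of the weight.

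\begin{lemma}\label{lem:share}
For each $B'\ge0$ there is a constant $C'$, independent of $\gamma$, with the following property. Let $M$ be a monomial with $M_j=P_j$. Suppose that at most $B'$ positions $i$ are incomparable with $j$, and that $M_i=R_i$ for each of them. If $M'$ is obtained from $M$ by replacing $P_j$ with $Q_j$, then $Z(M)\le C'Z(M')$.
\end{lemma}

\begin{proof}
In this proof, constants may depend on $B'$. Put $y=M_{j+1}\cdots M_nhx_0$ and $\psi=\phi_0M_1\cdots M_{j-1}$. We claim that
\begin{equation}\label{eq:Harnack}
\|h_j^{-1}y\|\le-Cw_j(y)\qquad\text{and}\qquad\|\psi h_j\|\le C\psi(v_j).
\end{equation}
Since $h_j^{-1}P_jh_j$ belongs to a fixed finite set, the claim gives
\[
Z(M)=\psi(P_jy)\le C\|\psi h_j\|\,\|h_j^{-1}y\|\le-C\psi(v_j)w_j(y)=2C\,Z(M').
\]

To prove the first inequality in \eqref{eq:Harnack}, suppose first that $j\prec i$ for every $i>j$. We use Lemma~\ref{lem:positive} with $x=hx_0$, so that $y=y_{j+1}$ and $-w_j(y)=\mu_j$. We have
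\[
\|h_j^{-1}y\|\le C\,t(j+1)\|h_j^{-1}h\|+C\sum_\beta m_\beta(j+1)\|h_j^{-1}h_\beta\|.
\]
By \eqref{eq:mu}, (i), and (ii), the first term and the terms with $\beta$ opposed to $\alpha_j$ add up to at most $C\mu_j$. There are boundedly many other $\beta$, and for these $\|h_j^{-1}h_\beta\|$ is bounded by \eqref{eq:finite}. It therefore suffices to show that $m_\beta(j+1)\le\mu_j$ for every $\beta$.

Assume that $m_\beta(j+1)>0$, and let $i>j$ be the first position with $\alpha_i=\beta$. No factor $Q_l$ occurs with $j<l<i$, since it would have erased this coefficient. Hence $m_\beta(j+1)=m_\beta(i)$, and no coefficient decreases in passing from $y_i$ to $y_{j+1}$. Choose positions $j=i_0<\dots<i_p=i$ with consecutive letters opposed, and put $e_l=m_{\alpha_{i_l}}(i_l)$. For $0\le l<p$, we have $\mu_{i_l}\ge2e_{l+1}$ by \eqref{eq:mu}, and hence $e_l\ge\mu_{i_l}/2\ge e_{l+1}$. It follows that $\mu_j\ge2e_p=2m_\beta(j+1)$, as required.

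In general, let $i>j$ be incomparable with $j$. Then $i$ is also incomparable with each position $i'<i$ such that $j\prec i'$. So all such factors $R_i$ can be commuted to the front, and we may write $y=Ry'$. Here $R$ is a product of at most $B'$ reflections whose letters are adjacent to $\alpha_j$, and $y'$ is formed from the positions $i\succ j$ alone. These positions, preceded by $j$, spell a reduced word to which the case already treated applies. Since $w_jR=w_j$, and $\|h_j^{-1}Rh_j\|\le C$ by \eqref{eq:finite}, the first inequality follows.

The second inequality is the transpose of the first. Reverse the word, replace $(v_\alpha,w_\alpha)$ by $(-w_\alpha,-v_\alpha)$, and start from $\phi_0$ in place of $hx_0$. This replaces $A_{\alpha\beta}$ by $A_{\beta\alpha}$. The same argument then applies, using $\|\phi_0h_j\|\le C\phi_0(v_j)$ and $\|w_\beta h_j\|\le C\|h_\beta^{-1}h_j\|$.
\end{proof}

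\subsection{Singular Value Gaps}

When $\gamma$ involves few reflections, its gap comes from $H$. When it involves many, the gap comes from the reflections.

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Put $h_0=1$, $h_{n+1}=h$, and $u_i=h_i^{-1}h_{i+1}$. Then $\gamma$ is the product of $u_0,\dots,u_n$ with a generator $s_\alpha$, $\alpha\in I_0$, between each two consecutive factors. Therefore
\begin{equation}\label{eq:upper}
|\gamma|\le n+\sum_{i=0}^n|u_i|\qquad\text{and}\qquad\|{\wedge^2}\gamma\|\le C^n\prod_{i=0}^n\|{\wedge^2}u_i\|.
\end{equation}
We claim that
\begin{equation}\label{eq:lower}
\|\gamma\|\ge C^{-n-1}\prod_{i=0}^n\|u_i\|.
\end{equation}
We may assume that $n\ge1$. Let $j_1=1$, and let $j_{l+1}$ be the first position after $j_l$ whose letter is not adjacent to $\alpha_{j_l}$. As the word is reduced, that letter is opposed to $\alpha_{j_l}$. The process stops at some $j_p$, and we put $j_{p+1}=n+1$. Let $M$ be the monomial with $Q$ at positions $j_1,\dots,j_p$ and $R$ elsewhere. Expanding $R=P+Q$ at these positions and using Lemma~\ref{lem:norm}, we obtain
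\begin{align*}
Z(\gamma)\ge Z(M)&=2^{-p}\,\phi_0(v_1)\Bigl(\prod_{l=1}^{p-1}A_{\alpha_{j_l}\alpha_{j_{l+1}}}\Bigr)\bigl(-w_{j_p}(hx_0)\bigr)\\
&\ge C^{-p-1}\|u_0\|\prod_{l=1}^p\|h_{j_l}^{-1}h_{j_{l+1}}\|.
\end{align*}
For $j_l\le i<j_{l+1}$, the element $h_{j_l}^{-1}h_i$ lies in the finite set \eqref{eq:finite}. Hence the product of the $\|u_i\|$ over this range is at most $C^{j_{l+1}-j_l}\|h_{j_l}^{-1}h_{j_{l+1}}\|$. This proves \eqref{eq:lower}.

Since the action of $H$ is $P_1$-Anosov, \eqref{eq:upper} and \eqref{eq:lower} give $c_1>0$ such that
\[
\kappa(\gamma)\le C^{n+1}\prod_{i=0}^n\kappa(u_i)\le C^{n+1}e^{-c_1(|\gamma|-n)}.
\]
So there is $\delta>0$ for which the theorem holds whenever $n\le\delta|\gamma|$.

Suppose now that $n>\delta|\gamma|$, so that $\cross(\gamma)\le Bn/\delta$. Put $B'=4B/\delta$. At least $n/2$ positions are incomparable with at most $B'$ others. Choosing among these greedily, we find a set $J$ of pairwise comparable such positions with
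\[
\#J\ge\frac{n}{2(B'+1)}\ge\frac{\delta|\gamma|}{2(B'+1)}.
\]
For $E\subseteq J$, let $M_E$ be the monomial with $Q$ at the positions in $E$, with $P$ at those in $J\setminus E$, and with $R$ elsewhere. Then $\gamma=\sum_EM_E$. Thus the numbers $Z(M_E)/Z(\gamma)$ define a probability distribution on the subsets of $J$.

Lemma~\ref{lem:share} gives $Z(M_E)\le C'Z(M_{E\cup\{j\}})$ for all $j\in J\setminus E$. Hence, conditionally on any information about the other positions, a random subset contains $j$ with probability at least $q=1/(1+C')$. Take two independent random subsets and reveal them one position at a time. At each step, the conditional probability that both contain the new position is at least $q^2$. The probability that they are disjoint is therefore at most $(1-q^2)^{\#J}$, which means that
\begin{equation}\label{eq:disjoint}
\sum_{E\cap E'=\emptyset}Z(M_E)Z(M_{E'})\le(1-q^2)^{\#J}Z(\gamma)^2.
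\end{equation}

View $\wedge^2V$ as the space of antisymmetric tensors in $V\otimes V$. It is preserved by $h\otimes h$ and by each $R_i\otimes R_i$. It is annihilated by $Q_j\otimes Q_j$, because $Q_j$ has rank one. On $\wedge^2V$ we may thus replace $R_j\otimes R_j$ by $P_j\otimes P_j+P_j\otimes Q_j+Q_j\otimes P_j$ for each $j\in J$. Expanding the product gives
\[
\wedge^2\gamma=\Bigl(\sum_{E\cap E'=\emptyset}M_E\otimes M_{E'}\Bigr)\Big|_{\wedge^2V}.
\]
By Lemma~\ref{lem:norm} and \eqref{eq:disjoint}, we conclude that $\kappa(\gamma)\le C(1-q^2)^{\#J}$. This decays exponentially in $|\gamma|$.
\end{proof}

\section{Representations of Free Groups}\label{sec:free}

\subsection{A Correspondence Problem at Infinity}

Let $G$ be the free group on $a$ and $b$. The Post Correspondence Problem asks whether two homomorphisms between free groups agree on a non-trivial element, and it is undecidable by \cite{Car26}. We need a version in which both homomorphisms are injective and the negative instances have no solution even at infinity. We prove it directly.

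\begin{proposition}\label{prop:Post}
There are a finitely generated free group $H$ and homomorphisms $f,g\colon H\to G$, both quasi-isometric embeddings, with the following properties. Put $z_N=a^{3\cdot2^N}b$ and $g_N(h)=z_Ng(h)z_N^{-1}$.
\begin{enumerate}
\item If $N\in\mathsf K$, then $f(h)=g_N(h)$ for some $h\ne1$.
\item If $N\in\mathsf A$, then the longest common prefix of the reduced words $f(h)$ and $g_N(h)$ has length bounded independently of $h\in H$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $\Omega,\omega_0,m,T$ from Lemma~\ref{lem:machine}. A \emph{rule} is a pair $e=(c,\omega)\in\Z/m\times\Omega$ on which $T$ is defined, and its \emph{target} is the corresponding $\omega'$. As $n$ runs over the positive integers in $c$, the number $\omega n$ runs over the positive integers in a residue class modulo the integer $\omega m$. Let $m'$ be a common multiple of these moduli, and let $D_e\subseteq\Z/m'$ be the image of that class. Since $T$ is injective, distinct rules with the same target have disjoint sets $D_e$.

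We build a finite directed graph in which each edge has an $f$-label and a $g$-label in $G$. It is assembled from \emph{stations} of two kinds. A \emph{wheel} of size $l$ is a directed cycle with vertex set $\Z/l$, each of whose edges has both labels equal to $a$. A \emph{gear} of ratio $p/q$, written in lowest terms, is a single vertex with a loop whose $f$-label is $a^q$ and whose $g$-label is $a^p$.

For each $\omega\in\Omega$, take wheels $\mathrm{In}_\omega$ and $\mathrm{Out}_\omega$ of sizes $m$ and $m'$. For each rule $e=(c,\omega)$, take a gear $\mathrm{Gear}_e$ of ratio $\omega$ and a wheel $\mathrm{Mid}_e$ of size $m'$. Join the stations by the following edges, called \emph{wires}, which have both labels equal to $b$:
\begin{align*}
&\mathrm{In}_\omega[c]\to\mathrm{Gear}_e\to\mathrm{Mid}_e[0]&&\text{for each rule }e=(c,\omega),\\
&\mathrm{Mid}_e[l]\to\mathrm{Out}_{\omega'}[-l]&&\text{for each rule $e$ with target $\omega'$ and each }l\in D_e,\\
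&\mathrm{Out}_\omega[0]\to\mathrm{In}_\omega[0]&&\text{for each }\omega\in\Omega.
\end{align*}
Each vertex has one incoming and one outgoing station edge, and at most one incoming and one outgoing wire. So both labels of a reduced edge path are reduced words, at least as long as the path. Let $H$ be the fundamental group of the graph at $o=\mathrm{In}_{\omega_0}[0]$. The labels define quasi-isometric embeddings $f,g\colon H\to G$.

A \emph{configuration} is a pair $(x,n)$, where $x$ is the head of a wire and $n\ge1$. To take a \emph{step} from $(x,n)$, follow the path from $x$ inside its station whose $f$-label is $a^n$, and then follow the outgoing wire to a vertex $x'$. If the path inside the station has $g$-label $a^{n'}$, the new configuration is $(x',n')$. The step is undefined if this path or wire does not exist.

If $T(n,\omega)=(\omega n,\omega')$, then four steps lead from $(\mathrm{In}_\omega[0],n)$ through
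\[
(\mathrm{Gear}_e,n),\qquad(\mathrm{Mid}_e[0],\omega n),\qquad(\mathrm{Out}_{\omega'}[-\omega n],\omega n)
\]
to $(\mathrm{In}_{\omega'}[0],\omega n)$. If $T(n,\omega)$ is undefined, then so is the first step. The four types of station are always visited in this cyclic order, so any four steps which end in a wheel $\mathrm{In}_{\omega'}$ are of the above form. Put $\nu=3\cdot2^N$. It follows that the configuration $(o,\nu)$ is periodic if $N\in\mathsf K$, and that it has neither an infinite forward run nor an infinite backward run if $N\in\mathsf A$.

(1) A periodic run traces a loop $h\ne1$ at $o$ with
\[
f(h)=a^{n_0}b\cdots a^{n_{L-1}}b,\qquad g(h)=a^{n_1}b\cdots a^{n_L}b,\qquad n_0=n_L=\nu.
\]
Thus $f(h)z_N=z_Ng(h)$.

(2) Suppose that the common prefixes are unbounded. Passing to a limit of reduced loops, we find an infinite reduced path $t$ from $o$ whose labels satisfy $f(t)=z_Ng(t)$ in $\partial G$. The words $f(t)$ and $g(t)$ contain equally many letters $b^{\pm1}$. If this number were finite, multiplication by $z_N$ would change it by one. Hence $t$ crosses infinitely many wires.

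Write $t=t_0e_1^{\epsilon_1}t_1e_2^{\epsilon_2}\cdots$, where the $e_i$ are wires, $\epsilon_i=\pm1$, and each $t_i$ lies in a station. Then, as reduced words,
\[
f(t)=a^{n_0}b^{\epsilon_1}a^{n_1}b^{\epsilon_2}\cdots,\qquad g(t)=a^{n_0'}b^{\epsilon_1}a^{n_1'}b^{\epsilon_2}\cdots,
\]
where each $n_i'$ is a positive rational multiple of $n_i$.

If $(n_0',\epsilon_1)\ne(0,-1)$, then $a^\nu b\,g(t)$ is reduced as written. Comparing it with $f(t)$ gives $n_0=\nu$, and $\epsilon_{i+1}=1$ and $n_{i+1}=n_i'$ for all $i\ge0$. So $t$ is an infinite forward run from $(o,\nu)$.

If $(n_0',\epsilon_1)=(0,-1)$, then $n_0=0$ and $z_Ng(t)=a^{\nu+n_1'}b^{\epsilon_2}a^{n_2'}\cdots$. Comparison now gives $-n_1'=\nu$, and $\epsilon_i=-1$ and $n_{i+1}'=n_i$ for all $i\ge1$. Let $x_i$ be the head of $e_{i+1}$. Following $t_i$ backward and then $e_i$ is a step from $(x_i,-n_i)$ to $(x_{i-1},-n_i')$. These steps form an infinite backward run from $(o,\nu)$. Both cases are impossible for $N\in\mathsf A$.
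\end{proof}

\subsection{Adding One Reflection}

\begin{proposition}\label{prop:free}
There are a free group $F_r=\langle x_1,\dots,x_r\rangle$ and a computable sequence of representations $\zeta_N\colon F_r\to\SL(10,\Z)$ such that $\zeta_N$ is $P_1$-Anosov for $N\in\mathsf A$ and is not faithful for $N\in\mathsf K$. Moreover, $\lambda_{10}(\zeta_N(x_1))$ is less than $1$ and independent of $N$.
\end{proposition}

\begin{proof}
Realize $G$ as a Schottky subgroup of $\SL(2,\Z)$, and take $H,f,g_N$ from Proposition~\ref{prop:Post}. Let $\mathcal S$ be the space of real symmetric $2\times2$ matrices, on which $u\in G$ acts by $X\mapsto uXu^{\mathsf T}$. Let $H$ act on the $10$-dimensional space
\[
V=(\mathcal S\otimes\mathcal S)\oplus\R
\]
through $g_N$ on the first tensor factor, through $f$ on the second, and trivially on $\R$. With respect to the Frobenius norm on $\mathcal S$,
\[
\|h\|=\|g_N(h)\|^2\|f(h)\|^2,\qquad\kappa(h)=\max\bigl(\|g_N(h)\|^{-2},\|f(h)\|^{-2}\bigr).
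\]
So this action is $P_1$-Anosov for every $N$.

Define a functional on $\mathcal S\otimes\mathcal S$ by $\ell(X\otimes X')=\tr(X\adj X')$. It is invariant under the diagonal action of $G$. Put
\[
v=(\Id\otimes\Id,1),\qquad w(\xi,t)=14t-6\ell(\xi).
\]
Then
\begin{equation}\label{eq:pairing}
-w(hv)=6\,\|f(h)^{-1}g_N(h)\|_F^2-14,
\end{equation}
and in particular $w(v)=2$. Take the graph with vertex set $I=H$ and no edges, and let $I_0=\{1\}$. The vectors $v_h=hv$ and covectors $w_h=wh^{-1}$ form a reflection system. We obtain a representation of $\Pi=H*\langle s_1\rangle$ which preserves the obvious integer lattice. Let $\zeta_N$ be its restriction to the index two subgroup $F_r=H*s_1Hs_1$, on which it has determinant $1$. The last assertion of the proposition holds if we take $x_1$ from a basis of $H$.

Suppose that $N\in\mathsf A$. For $u\in G$, the number $2\log\|u\|$ is the distance by which $u$ moves the base point of the hyperbolic plane, and the orbit map of $G$ is a quasi-isometric embedding. By Proposition~\ref{prop:Post}(2) and the Morse lemma, the orbit points of $f(h)$ and $g_N(h)$ have bounded Gromov product. So there is $c>0$ with
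\begin{equation}\label{eq:transverse}
\|f(h)^{-1}g_N(h)\|_F^2\ge c\,\|f(h)\|^2\|g_N(h)\|^2=c\|h\|\qquad\text{for all }h\in H.
\end{equation}
If $h\ne1$, then $f(h)\ne g_N(h)$, since otherwise the powers of $h$ would violate \eqref{eq:transverse}. The integer matrix $f(h)^{-1}g_N(h)$ thus has infinite order, and its squared Frobenius norm is at least $3$. Since $6y-14\ge\max(4,y)$ for $y\ge3$, condition (i) follows from \eqref{eq:pairing} and \eqref{eq:transverse}.

For (ii), take $x_0=(\Id\otimes\Id,0)$ and $\phi_0(\xi,t)=(\tr\otimes\tr)(\xi)$. Then $-w(hx_0)\ge6c\|h\|$ by \eqref{eq:transverse}, and
\[
\phi_0(hv)=\phi_0(hx_0)=\|g_N(h)\|_F^2\|f(h)\|_F^2\ge\|h\|.
\]
So the system is positive. The graph has no edges, so $\cross$ vanishes identically, and $\zeta_N$ is $P_1$-Anosov by Theorem~\ref{thm:criterion}.

Suppose that $N\in\mathsf K$, and choose $h\ne1$ with $f(h)=g_N(h)$. Then $wh=w$, so
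\[
R_1R_{h^i}=\Id+(v-h^iv)\otimes w\qquad\text{and}\qquad w(v-h^iv)=0.
\]
Hence $R_1R_h$ commutes with $R_1R_{h^2}$. But $W$ is a free product of groups of order two, so the elements $s_1s_h$ and $s_1s_{h^2}$ of $F_r$ do not commute.
\end{proof}

\section{Representations of Cubulated Hyperbolic Groups}\label{sec:cubulated}

From now on, $\Gamma$ is a non-elementary cubulated hyperbolic group.

\subsection{Transferring Representations from a Free Subgroup}

We begin by placing a finite index subgroup of $\Gamma$ inside a group of the kind studied in Section~\ref{sec:criterion}.

\begin{proposition}\label{prop:structure}
For each $r\ge2$ there are a group $\Pi=W\rtimes H$ as in Section~\ref{sec:criterion}, with $H\cong F_r$, and a torsion-free finite index subgroup $\Gamma_2\le\Gamma$ which embeds in $\Pi$, such that:
\begin{enumerate}
\item $H\le\Gamma_2\le\Pi$, and both inclusions are undistorted.
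\item No two vertices in the same $H$-orbit are adjacent.
\item There is $B$ such that $\cross(\gamma)\le B|\gamma|$ for all $\gamma\in\Gamma_2$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:special}, some torsion-free finite index subgroup $\Gamma_1\le\Gamma$ is convex cocompact in a right-angled Coxeter group $W_0$ with finite generating set $S$. Among all such choices, take one with $\#S$ minimal. Let $X\subseteq W_0$ be a convex set on which $\Gamma_1$ acts with finitely many orbits. After conjugating we may assume that $1\in X$. The graph spanned by $X$ is Gromov hyperbolic, and $\Gamma_1$ is undistorted in $W_0$.

For $x\in X$ and $s\in S$, put $K_{x,s}=\Gamma_1\cap xW_{\lk(s)}x^{-1}$. These subgroups fall into finitely many conjugacy classes in $\Gamma_1$. An element of $\Gamma_1$ which carries one point of the convex set $X\cap xW_{\lk(s)}$ to another belongs to $K_{x,s}$. So $K_{x,s}$ acts on this set with finitely many orbits. It is therefore quasiconvex in $\Gamma_1$, and isomorphic to a convex cocompact subgroup of $W_{\lk(s)}$. By the minimality of $\#S$, it has infinite index in $\Gamma_1$. Lemma~\ref{lem:generic} now provides a quasiconvex free subgroup $H\le\Gamma_1$ of rank $r$ which meets every $K_{x,s}$ trivially.

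Let $Y\subseteq X$ be the convex hull of $H$, and take $I$ and $W$ from Theorem~\ref{thm:Scott}. The group $H$ acts with finitely many orbits on $Y$, and hence on $I$. It normalizes $W$. Since the $W$-translates of $Y$ partition $W_0$, we have $H\cap W=1$, and $\Pi=W\rtimes H$ has finite index in $W_0$. Put $\Gamma_2=\Gamma_1\cap\Pi$. Then (1) holds. So does (2), because crossing walls have different labels.

We check that the action on $I$ is free and that the graph is locally finite. Let $\alpha\in I$ contain the edge $\{y,ys\}$, where $y\in Y$ and $ys\notin Y$. By convexity, $Y$ lies on one side of $\alpha$. So the carrier of $\alpha$ meets $Y$ in the set $Y_\alpha=Y\cap yW_{\lk(s)}$. An element of $H$ which carries a point of $Y_\alpha$ into $Y_\alpha$ lies in $K_{y,s}$ and is therefore trivial. Hence $\alpha$ has trivial stabilizer, and $Y_\alpha$ injects into the finite set $H\backslash Y$. If $\beta\in I$ crosses $\alpha$, then its carrier meets $Y_\alpha$ by the Helly property. Each point lies in only $\#S$ carriers, so there are finitely many such $\beta$.

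For (3), write $\gamma=s_{\alpha_1}\cdots s_{\alpha_n}h\in\Gamma_2$ with the word reduced, and put $g_i=s_{\alpha_1}\cdots s_{\alpha_i}$. The walls $g_{i-1}\alpha_i$ are distinct. No wall of a reflection in $W$ contains an edge inside a $W$-translate of $Y$. So a path from $1$ to $\gamma$ which runs in turn through $Y,g_1Y,\dots,g_nY$ crosses each wall $g_{i-1}\alpha_i$ exactly once. These walls therefore separate $1$ from $\gamma$.

Two incomparable positions can be made consecutive by commutations, so the corresponding walls cross. By the Helly property, their carriers have a common point in $[1,\gamma]$. It follows that
\[
\cross(\gamma)\le(\#S)^2\cdot\#[1,\gamma].
\]
The interval $[1,\gamma]$ is contained in $X$, so by hyperbolicity it lies within a uniform distance of a single geodesic. Its cardinality is thus at most a constant multiple of $|\gamma|$ when $\gamma\ne1$.
\end{proof}

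\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Take $H\le\Gamma_2\le\Pi$ from Proposition~\ref{prop:structure}, identify $F_r$ with $H$, and write $I_0=\{1,\dots,m\}$. For $i,j\in I_0$, let $E_{ij}$ be the finite set of $z\in H$ for which the vertex $z\cdot j$ is equal or adjacent to $i$. Then $E_{ii}=\{1\}$. Fix $D\ge1$ with $D\ge\#E_{ij}$ for all $i,j$. None of these data depend on a representation.

Given $\rho\colon H\to\SL(n,\Z)$, define integer polynomials on the space $\mathcal M$ of real $n\times n$ matrices by
\[
p_{ij}(X)=6\,\|X\|_F^{2(D-\#E_{ij})}\prod_{z\in E_{ij}}\|X-\rho(z)\|_F^2-2\delta_{ij}.
\]
They all have the same leading term: $p_{ij}(X)=6\|X\|_F^{2D}+q_{ij}(X)$, where $q_{ij}$ lies in the space $\mathcal P$ of polynomials of degree less than $2D$.

Let $H$ act on $\mathcal M$ by $h\cdot X=\rho(h)X\rho(h)^{\mathsf T}$ and on $\mathcal P$ by $(h\cdot q)(X)=q(X\rho(h))$. Put
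\[
V=\mathcal M^{\otimes D}\oplus\mathcal P^{\oplus m}.
\]
Let $x_0=\Id^{\otimes D}$ in the first summand, and let $\phi_0$ equal $\tr^{\otimes D}$ on the first summand and vanish on the others. Then $\phi_0(hx_0)=\|\rho(h)\|_F^{2D}$. Define
\[
v_j=(\Id^{\otimes D};q_{1j},\dots,q_{mj}),\qquad w_i(\xi;q_1,\dots,q_m)=-6\tr^{\otimes D}(\xi)-q_i(\Id),
\]
so that
\begin{equation}\label{eq:coefficient}
-w_i(hv_j)=p_{ij}(\rho(h))\qquad\text{for all }h\in H.
\end{equation}
Since $H$ acts freely on $I$, these vectors and covectors extend to equivariant families indexed by $I$. We have $p_{ii}(\Id)=-2$, and $p_{ij}(\rho(z))=0$ when $i\ne j$ and $z\in E_{ij}$. So the families form a reflection system for every $\rho$.

The resulting representation $\rho'$ of $\Pi$ preserves the lattice of integer tensors and integer polynomials. Its matrix entries are integer polynomials in those of $\rho$. Choose a finite index normal subgroup $\Gamma'$ of $\Gamma$ contained in $\Gamma_2$, and set
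\[
\widehat\rho=(\rho'|_{\Gamma'})^\Gamma.
\]
The map $\rho\mapsto\widehat\rho$ is polynomial. The group $\ker\rho$ acts trivially on $V$, so (2) follows from Lemma~\ref{lem:induction}.

For (1), note that $H$ acts on $\mathcal M^{\otimes D}$ as $\rho^{\otimes2D}$, while $\mathcal P$ embeds in a sum of tensor powers of $\rho$ of order less than $2D$. With the corresponding Euclidean norm on $V$,
\[
\|\rho'(h)\|=\|\rho(h)\|^{2D},\qquad\kappa(\rho(h))\le\kappa(\rho'(h))\le\max\bigl(\kappa(\rho(h)),\|\rho(h)\|^{-1}\bigr).
\]
By Lemma~\ref{lem:operations}(1), $\rho'|_H$ is $P_1$-Anosov if and only if $\rho$ is.

If $\widehat\rho$ is $P_1$-Anosov, then so is $\rho'|_{\Gamma'}$ by Lemma~\ref{lem:induction}. The subgroup $H\cap\Gamma'$ is undistorted in $\Gamma'$ and has finite index in $H$. Hence $\rho'|_H$ and $\rho$ are $P_1$-Anosov.

Conversely, suppose that $\rho$ is $P_1$-Anosov. Then it is faithful. For $h\notin E_{ij}$ and $z\in E_{ij}$, the factor $\|\rho(h)-\rho(z)\|_F^2$ is a positive integer, and so $p_{ij}(\rho(h))\ge4$. Since $p_{ij}(X)/\|X\|_F^{2D}\to6$ as $\|X\|_F\to\infty$, it follows that $p_{ij}(\rho(h))\ge c\|\rho'(h)\|$ for some $c>0$ and all $h\notin E_{ij}$. By \eqref{eq:coefficient}, this is condition (i). Condition (ii) holds because
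\[
\phi_0(hv_j)=\phi_0(hx_0)=-\tfrac16w_i(hx_0)=\|\rho(h)\|_F^{2D}\ge\|\rho'(h)\|.
\]
Theorem~\ref{thm:criterion} and parts (1) and (3) of Proposition~\ref{prop:structure} now show that $\rho'|_{\Gamma_2}$ is $P_1$-Anosov. By Lemma~\ref{lem:induction}, so is $\widehat\rho$.
\end{proof}

\subsection{Undecidability of the Anosov Condition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:transfer} to the representations $\zeta_N$ of Proposition~\ref{prop:free}. We obtain a computable sequence
\[
\rho_N=\widehat{\zeta_N}\colon\Gamma\to\SL(d_0,\Z),
\]
with $d_0$ independent of $N$. The representation $\rho_N$ is $P_1$-Anosov for $N\in\mathsf A$ and has infinite kernel for $N\in\mathsf K$. By Lemma~\ref{lem:operations}(2), adding trivial summands gives such a sequence in every dimension $d\ge d_0$. An algorithm as in the second statement of the theorem would yield a decidable set which contains $\mathsf A$ and misses $\mathsf K$, and there is no such set. The first statement follows, since Anosov representations have finite kernel.
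\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:variants}]
(1) Fix $N_0\in\mathsf A$. Consider $(\rho_{N_0}\otimes\rho_N)^{\oplus k}$, enlarged to dimension $d$ by trivial summands. Its norm at $\gamma$ is at least $\|\rho_{N_0}(\gamma)\|$, so it is a quasi-isometric embedding for every $N$. By Lemma~\ref{lem:operations}, it is $P_k$-Anosov exactly when $\rho_N$ is $P_1$-Anosov.

(2) Let $d>d_0$, and let $\zeta$ be $\rho_N$ enlarged by trivial summands. If $N\in\mathsf A$, then $\zeta$ is $P_1$-Anosov, and the trivial rescaling belongs to $A^{\mathscr U}_{\{1\}}(\zeta)$. If $N\in\mathsf K$, then $\ker\zeta$ is an infinite normal subgroup of $\Gamma$, and so contains a non-abelian free group. Its commutator subgroup is therefore infinite, and it is killed by every rescaling of the blocks by characters. Hence no rescaling is Anosov.

(3) Suppose that $L$ exists. Given $\rho$, search for an element $\gamma$ which violates the inequality, and in parallel run the algorithm of \cite{KLP14}. The search halts exactly when $\rho$ is not $P_1$-Anosov, and the algorithm halts exactly when it is. This contradicts Theorem~\ref{thm:main}.
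\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sums}]
Take $F_r=\langle x_1,\dots,x_r\rangle$ and $\zeta_N$ from Proposition~\ref{prop:free}. Fix $2r$ distinct rational lines in $\R^2$, grouped into $r$ pairs. For an integer $t>1$, let $\tau(x_i)\in\SL(2,\Q)$ have eigenvalues $t$ and $t^{-1}$ on the lines of the $i$th pair. By ping-pong in small cones about these lines, there are positive integers $K$ and $t_0$ such that
\[
\|\tau(\gamma)\|\ge(t/K)^{|\gamma|}\qquad\text{for all }t\ge t_0\text{ and }\gamma\in F_r.
\]
Choose $e$, independent of $N$, so that $\lambda_{10}(\zeta_N(x_1))^e<1/(2K)$. Put $\zeta=\zeta_N^{\otimes e}$ and $p=10^e$. Given $N$, compute an integer $t\ge t_0$ with $t\ge4K\|\zeta(x_i)^{\pm1}\|$ for all $i$. Let $\chi$ be the character with $\chi(x_1)=t/(2K)$ and $\chi(x_i)=1$ for $i>1$, and put
\[
\eta_1=\tau\otimes\zeta,\qquad\eta_2=\tau\oplus\chi\oplus\chi^{-1}.
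\]
The matrix $\eta_1(\gamma)$ has $p$ singular values at least $4^{|\gamma|}$ and $p$ singular values at most $4^{-|\gamma|}$. So $\eta_1$ is $P_p$-Anosov. Also $\|\tau(\gamma)\|\ge2^{|\gamma|}\chi(\gamma)^{\pm1}$, so $\eta_2$ is $P_1$-Anosov. Both statements hold for every $N$.

If $N\in\mathsf A$, then $\eta_1$ is also $P_1$-Anosov, and the ratio $\|\eta_1(\gamma)\|/\|\eta_2(\gamma)\|=\|\zeta(\gamma)\|$ grows exponentially. Hence $\eta=\eta_1\oplus\eta_2$ is $P_1$-Anosov.

If $N\in\mathsf K$, choose $\gamma\ne1$ in the intersection of the non-trivial normal subgroups $\ker\zeta$ and $\ker\chi$. Put $\lambda=\lambda_1(\tau(\gamma))>1$. The eigenvalues of $\eta(\gamma)$ have moduli $\lambda,1,\lambda^{-1}$, with multiplicities $p+1,2,p+1$. So if $\eta$ is Anosov, then it is $P_{p+1}$-Anosov. By Theorem~\ref{thm:Lahn}, the blocks $\eta_1,\tau,\chi,\chi^{-1}$ then contribute $p,1,0,0$ of the $p+1$ largest eigenvalues at every non-trivial element. This fails at $x_1$, since
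\[
\lambda_p(\eta_1(x_1))=t\,\lambda_p(\zeta(x_1))<\frac{t}{2K}=\chi(x_1).
\]
Thus $\eta$ is not Anosov. An algorithm as in the theorem, with $d=2p$, would therefore separate $\mathsf A$ from $\mathsf K$.
\end{proof}

Our construction produces a gap at only one pair of opposite indices, and for one-ended groups the dimension it requires is large. It also leaves open Lahn's question about the shape of $A^{\mathscr U}_\theta(\zeta)$, in which $\zeta$ is already known to be Anosov.

\begin{question}
Let $\Gamma$ be a closed hyperbolic surface group. Is it decidable whether a representation $\Gamma\to\SL(3,\Q)$ is Anosov, or whether a representation $\Gamma\to\SL(d,\Q)$ is $P_k$-Anosov for every $k$? Given a rational block diagonal $P_\theta$-Anosov representation, is it decidable which rescalings of its blocks by rational characters are $P_\theta$-Anosov?
\end{question}

\end{document}
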